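\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{A.\arabic{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{aexample}[atheorem]{Example}
\newtheorem*{notationinintro}{Notation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{The characterization of Hermitian varieties by the number of points, and the Sziklai bound in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypersurface of degree $d$ with $3\le d\le q-1$ in $\PP^n$ over $\F_q$ without $\F_q$-linear components has at most $(d-1)q^{n-1}+q^{n-2}+\dots+q+1$ points over $\F_q$, unless it is Hermitian. We also give sharp bounds for $d=q$ and $d=q+1$. It follows that for every $n\ge 3$ the nonsingular Hermitian variety is determined by its number of $\F_q$-points among all hypersurfaces of degree $\sqrt q+1$ in $\PP^n$, apart from reducible cubics in $\PP^4$ over $\F_4$.
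\end{abstract}

\section{Introduction}
Let $q$ be a power of a prime $p$, and put $\theta(m)=(q^{m+1}-1)/(q-1)$. When $q$ is a square, a Hermitian polynomial over $\F_q$ is a form
\[
\sum_{i,j=0}^n a_{ij}X_i^{\sqrt q}X_j
\qquad\text{with } a_{ij}\in\F_q,\quad a_{ji}=a_{ij}^{\sqrt q},
\]
and the hypersurface in $\PP^n$ defined by a nonzero one is a Hermitian variety. Its rank is the rank of the matrix $(a_{ij})$. The nonsingular Hermitian varieties are those of rank $n+1$. They are all projectively equivalent over $\F_q$, and we denote any of them by $H_{n-1}$. Bose and Chakravarti \cite{BC} counted the $\F_q$-points:
\begin{equation}\label{eq:BC}
N_q(H_{n-1})=\bigl(\sqrt q^{\,n+1}+(-1)^n\bigr)\bigl(\sqrt q^{\,n}-(-1)^n\bigr)/(q-1).
\end{equation}

One may ask whether the degree and this number determine $H_{n-1}$. For plane curves without $\F_q$-line components and $q\ne4$ they do, by Hirschfeld, Storme, Thas and Voloch \cite{HSTV}. Surfaces were treated in \cite{HK16}.

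\begin{theorem}[Homma--Kim]\label{thm:HK}
A surface of degree $\sqrt q+1$ in $\PP^3$ over $\F_q$ which has no $\F_q$-plane components and has $(\sqrt q^{\,3}+1)(q+1)$ points over $\F_q$ is a nonsingular Hermitian surface.
\end{theorem}

The known extensions to higher dimension need hypotheses on linear subspaces. For odd $n$, Homma and Kim \cite{HK17} characterized $H_{n-1}$ among the hypersurfaces containing no $\F_q$-subspace of dimension $(n+1)/2$. For even $n$ and $q>4$, the cases $n=4$ and $n=6$ are due to Aguglia and Pavese \cite{AP} and to Aguglia, Giuzzi and Homma \cite{AGH}. They assume that no $\F_q$-subspace of dimension $n/2$ lies on the hypersurface, and that some such subspace meets it in exactly $\theta(n/2-1)$ points over $\F_q$. The same statement for every even $n$ is conjectured in \cite{AGH}.

Our first theorem proves this conjecture, and removes the extra hypotheses in every dimension. Even the hypothesis on linear components in Theorem~\ref{thm:HK} can be dropped.

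\begin{theorem}\label{thm:char}
Let $q$ be a square and $n\ge3$. Let $X$ be any hypersurface of degree $\sqrt q+1$ in $\PP^n$ over $\F_q$ with $N_q(X)=N_q(H_{n-1})$. Then $X$ is a nonsingular Hermitian variety, unless $(n,q)=(4,4)$ and $X$ is the union of an $\F_4$-hyperplane and a quadric.
\end{theorem}

We derive it from a statement in which neither the degree nor the exact number of points is prescribed. A hypersurface $X\subset\PP^n$ of degree $d$ without $\F_q$-linear components satisfies the elementary bound of \cite{HK13},
\begin{equation}\label{eq:elem}
N_q(X)\le (d-1)q^{n-1}+(d-1)q^{n-2}+\theta(n-2).
\end{equation}
Theorem~\ref{thm:HK} describes equality in (\ref{eq:elem}) for $n=3$ and $d=\sqrt q+1$. The other cases of equality were found in \cite{HK15} for $n=3$ and by Tironi \cite{T17} for all $n$. For plane curves, the Sziklai bound (Theorem~\ref{thm:Sz}) says that the middle term of (\ref{eq:elem}) can be deleted, except for one quartic over $\F_4$. We show that for $3\le d\le q-1$ only the Hermitian varieties need this term, whatever the dimension.

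\begin{theorem}\label{thm:main}
Let $n\ge2$ and $3\le d\le q+1$. Let $X$ be a hypersurface of degree $d$ in $\PP^n$ over $\F_q$ without $\F_q$-linear components. Suppose that $X$ is not a Hermitian variety of rank at least $4$, and, when $d=q+1$, that $X(\F_q)\neq\PP^n(\F_q)$. Then
\begin{equation}\label{eq:main}
N_q(X)\le
\begin{cases}
(d-1)q^{n-1}+\theta(n-2)&\text{if } d\le q-1,\\
(d-1)q^{n-1}+q^{n-2}+\theta(n-2)&\text{if } d=q \text{ or } q+1.
\end{cases}
\end{equation}
\end{theorem}

In particular, a surface without $\F_q$-plane components, of any degree $d$ with $3\le d\le q-1$, is a nonsingular Hermitian surface as soon as it has more than $(d-1)q^2+q+1$ points over $\F_q$. The cone over a Hermitian curve has exactly this number of points, so ``more than'' cannot be replaced by ``at least''. The second bound in (\ref{eq:main}) is attained in both degrees for every $n\ge3$. The inequality for $d=q+1$ is a known fact about projective Reed--Muller codes \cite{So}, included to complete the range.

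The proof is by induction on $n$, starting from the Sziklai bound. We count points on the hyperplanes through a subspace of codimension $2$ lying on $X$. This idea comes from \cite[\S3]{HK16}, where equality in (\ref{eq:elem}) forces every such section of a surface to be a pencil of lines. Under our weaker hypothesis the count shows only that some of the sections split into linear components, and the main work is to show that these already determine $X$. The Appendix contains the examples showing sharpness, and an application to nonsingular hypersurfaces.

\begin{notationinintro}\leavevmode
\begin{itemize}
\item A hypersurface $\{F=0\}$ of degree $d$ is given by a nonzero form $F$ of degree $d$ over $\F_q$. It may be reducible or nonreduced.
\item From now on, all linear subspaces, linear components, linear forms and coordinates are understood to be defined over $\F_q$.
\item $N_q(Z)$ is the cardinality of the set $Z(\F_q)$ of $\F_q$-points of $Z$.
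\item The \emph{weight} of a hypersurface $Y\subset\PP^m$ is $w(Y)=\theta(m)-N_q(Y)$. For a linear subspace $M\not\subset Y$, we regard $Y\cap M$ as a hypersurface of $M$, so $w(Y\cap M)=N_q(M\setminus Y)$. The cone over $Y$ in $\PP^{m+1}$ has weight $q\,w(Y)$.
\end{itemize}
\end{notationinintro}

\section{Plane curves and linear components}
We first recall the bounds that we use. The following one was conjectured by Sziklai \cite{Sz} and proved by Homma and Kim in a series of papers ending with \cite{HK10}.

\begin{theorem}[Sziklai bound]\label{thm:Sz}
A plane curve $C$ of degree $d$ with $2\le d\le q+2$ and without linear components satisfies $N_q(C)\le(d-1)q+1$, that is, $w(C)\ge(q-d+2)q$, unless $d=q=4$ and $N_4(C)=14$.
\end{theorem}

Thus Theorem~\ref{thm:main} holds in $\PP^2$.

\begin{lemma}\label{lem:known}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item {\rm(\cite[Theorem 6.13]{LN})} A nonzero polynomial over $\F_q$ of degree at most $\delta$ in $m$ variables is nonzero at no fewer than $(q-\delta)q^{m-1}$ points of $\F_q^m$.
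\item {\rm(Serre \cite{Se})} A hypersurface of degree $d\le q$ in $\PP^m$ has weight at least $(q-d+1)q^{m-1}$. In particular its weight is positive.
\item {\rm(S{\o}rensen \cite{So})} A hypersurface of degree $q+1$ in $\PP^m$, $m\ge2$, has weight either $0$ or at least $(q-1)q^{m-2}$.
\end{enumerate}
\end{lemma}

Suppose $q=r^2$. A Hermitian variety $Y\subset\PP^m$ of rank $\rho\ge2$ is $H_{\rho-2}$ or a cone over it, so (\ref{eq:BC}) gives
\begin{equation}\label{eq:hw}
w(Y)=q^{m-1}\,\frac{r^3+(-r)^{3-\rho}}{r+1}.
\end{equation}

The induction hypothesis will mostly be used through its affine version.

\begin{lemma}\label{lem:affine}
Let $m\ge2$, and assume that Theorem~\ref{thm:main} holds in $\PP^m$. Let $Y\subset\PP^m$ be a hypersurface of degree $\delta$ with $2\le\delta\le q-1$ and without linear components, and let $\Lambda$ be a hyperplane. Then
\[
N_q(Y\setminus\Lambda)\le(\delta-1)q^{m-1}+q^{m-2}.
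\]
\end{lemma}
\begin{proof}
Suppose that some line $l\subset\Lambda$ has no $\F_q$-point on $Y$. Then no plane through $l$ contains a line of $Y$. The $q^{m-2}$ planes through $l$ that do not lie in $\Lambda$ cover $(Y\setminus\Lambda)(\F_q)$, and each carries at most $(\delta-1)q+1$ points of $Y(\F_q)$ by Theorem~\ref{thm:Sz}. This gives the assertion.

Suppose next that every line in $\Lambda$ meets $Y(\F_q)$. The lines in $\Lambda$ through an $\F_q$-point of $\Lambda\setminus Y$ show that $N_q(Y\cap\Lambda)\ge\theta(m-2)$. So the assertion follows from (\ref{eq:elem}) if $\delta=2$, and from Theorem~\ref{thm:main} if $\delta\ge3$, unless $Y$ is Hermitian of rank $\rho\ge4$. In that case $\delta-1=r=\sqrt q$, and $Y\cap\Lambda$ is Hermitian of rank $\rho'\ge\rho-2\ge2$. Since $(-r)^{5-\rho}\ge-r$ and $(-r)^{3-\rho'}\le1$, formula (\ref{eq:hw}) gives
\begin{align*}
q^m-N_q(Y\setminus\Lambda)&=w(Y)-w(Y\cap\Lambda)\\
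&=\frac{q^{m-2}}{r+1}\Bigl((q-1)r^3+(-r)^{5-\rho}-(-r)^{3-\rho'}\Bigr)\\
&\ge q^m-rq^{m-1}-q^{m-2}.\qedhere
\end{align*}
\end{proof}

\begin{definition}
Let $Y$ be a hypersurface of degree $d\ge2$ in $\PP^m$, $m\ge2$. Its \emph{defect} is the rational number $\lambda(Y)$ determined by
\[
w(Y)=(q-d+1)q^{m-1}+\lambda(Y)q^{m-2}.
\]
We call $Y$ \emph{split} if it is a union of $d$ distinct hyperplanes, and a \emph{pencil} if moreover these hyperplanes contain a common subspace of codimension $2$.
\end{definition}

By Lemma~\ref{lem:known}~(ii), $\lambda(Y)\ge0$ when $d\le q$.

\begin{lemma}\label{lem:defect}
Let $Y\subset\PP^m$ be a hypersurface of degree $d$ with $2\le d\le q$ which contains a hyperplane $\Lambda$.
\begin{enumerate}[{\rm (i)}]
\item Suppose that $Y$ is split, and let $\mu\ge2$ be the largest number of its components through a subspace of codimension $2$. Then
\[
(\mu-1)(d-\mu)\le\lambda(Y)\le\binom{d-1}{2}.
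\]
In particular $\lambda(Y)\ge d-2$ if $Y$ is not a pencil.
\item If $Y$ is not split and Theorem~\ref{thm:main} holds in $\PP^m$, then $\lambda(Y)\ge q-1$.
\item Let $m=2$ and $Y=\Lambda+C$. If $Y$ is not split and, over the algebraic closure, $C$ meets $\Lambda$ only at one $\F_q$-point, then $\lambda(Y)\ge q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Lambda\subset Y$, we have $N_q(Y\setminus\Lambda)=(d-1)q^{m-1}-\lambda(Y)q^{m-2}$.

(i) Here $Y\setminus\Lambda$ is a union of $d-1$ affine hyperplanes, any two of which share at most $q^{m-2}$ points. This gives the upper bound. For the lower bound, we may take $\Lambda$ to be one of the $\mu$ components in question. Then $\mu-1$ of the affine hyperplanes are parallel, and each of the other $d-\mu$ meets their union in $(\mu-1)q^{m-2}$ points.

(ii), (iii) If all components of $Y$ are linear, then one of them is repeated. Hence $N_q(Y\setminus\Lambda)\le(d-2)q^{m-1}$ and $\lambda(Y)\ge q$. Otherwise $Y$ consists of $\Lambda$, of $d-1-\delta$ hyperplanes counted with multiplicity, and of a hypersurface $Y'$ without linear components whose degree $\delta$ satisfies $2\le\delta\le q-1$. Thus
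\[
N_q(Y\setminus\Lambda)\le(d-1-\delta)q^{m-1}+N_q(Y'\setminus\Lambda),
\]
and (ii) follows from Lemma~\ref{lem:affine}. In (iii), $Y'$ has an $\F_q$-point on $\Lambda$, so $N_q(Y'\setminus\Lambda)\le(\delta-1)q$ by Theorem~\ref{thm:Sz}.
\end{proof}

\section{Hypersurfaces exceeding the bound}
For $d=q+1$, Theorem~\ref{thm:main} is Lemma~\ref{lem:known}~(iii). The remaining degrees are treated under the following assumptions, which stay in force until the proof of Theorem~\ref{thm:main} is complete.

\begin{setup}\label{setup}
Let $n\ge3$, and assume that Theorem~\ref{thm:main} holds in $\PP^m$ for $2\le m<n$. Let $3\le d\le q$, and put
\[
c=q-d+2,\qquad
\gamma=\begin{cases}c&\text{if }d\le q-1,\\ 2-1/q&\text{if }d=q.\end{cases}
\]
Let $X=\{F=0\}\subset\PP^n$ be a hypersurface of degree $d$ without linear components for which (\ref{eq:main}) fails. Equivalently,
\begin{equation}\label{eq:rich}
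w(X)<\gamma q^{n-1}.
\end{equation}
\end{setup}

We have to show that $X$ is Hermitian of rank at least $4$. The first step is that $X$ is not singular along a linear subspace of codimension $3$.

\begin{lemma}\label{lem:sing}
There is no system of coordinates in which $F\in(X_0,X_1,X_2)^2$.
\end{lemma}
\begin{proof}
Suppose there is one. Write $F=F(v;u)$ with $v=(X_0,X_1,X_2)$ and $u=(X_3,\dots,X_n)$. The degree of $F$ in $u$ is $d-2-k$ for some $k$ with $0\le k\le d-2=q-c$. Choose a monomial of this degree in $u$ whose coefficient $g(v)$ is not zero. Then $g$ is a ternary form of degree $k+2$. For $v\in\PP^2(\F_q)$ put
\[
\omega(v)=q^{3-n}\cdot\#\{u\in\F_q^{\,n-2}\mid F(v;u)\ne0\},
\]
which does not depend on the vector representing $v$. Let $\Omega$ be the sum of all the $\omega(v)$. Then $w(X)=q^{n-3}\Omega$, so $\Omega<\gamma q^2$. We use three facts.
\begin{enumerate}[(a)]
\item $\omega(v)\le q$ for every $v$.
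\item If $F(v;u)$ is a nonzero polynomial in $u$, then $\omega(v)\ge c+k$, by Lemma~\ref{lem:known}~(i). This applies whenever $g(v)\ne0$.
\item The sum of $\omega$ over any line of $\PP^2$ is at least $(c-1)q>0$. This is Lemma~\ref{lem:known}~(ii) for the corresponding hyperplane section of $X$.
\end{enumerate}

Assume that the curve $\{g=0\}$ is split. Then $k\le q-c-1$, for otherwise $F=g$ would have a linear factor. At least $(q-k-1)q$ points $v$ have $g(v)\ne0$. By (a) and (c), two of the lines of $\{g=0\}$ together contribute at least $2(c-1)q-q$ to $\Omega$. Hence
\[
\Omega/q\ge(q-k-1)(c+k)+2c-3=cq+k(q-c-1-k)+c-3\ge\gamma q,
\]
a contradiction.

Assume that $\{g=0\}$ is not split. If it is the exception in Theorem~\ref{thm:Sz}, then $d=q=4$ and $c=k=2$, so $\Omega\ge7\cdot4=\gamma q^2$, a contradiction. In all other cases $\omega(v)>0$ for at least $(q-k)q$ points $v$. Indeed, if $g$ has no linear factor, this follows from Theorem~\ref{thm:Sz}. If it has one, then $g(v)\neq0$ for at least $(q-k)q-1$ points by Lemma~\ref{lem:defect}~(ii), and (c) provides one more point, on a line of $\{g=0\}$. Now (b) gives
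\[
\Omega/q\ge(q-k)(c+k)=cq+k(q-c-k)\ge\gamma q,
\]
again a contradiction.
\end{proof}

\begin{lemma}\label{lem:average}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item If $n=3$ or $d=q$, then $X$ contains a subspace of codimension $2$ of $\PP^n$.
\item If $d\le q-1$, then every $\F_q$-point $Q\notin X$ lies on a hyperplane $H$ with $w(X\cap H)<cq^{n-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Summing over the $\theta(n)$ hyperplanes, we have
\begin{equation}\label{eq:average}
\sum_H w(X\cap H)=\theta(n-1)\,w(X).
\end{equation}
So $w(X\cap H)<\gamma q^{n-2}$ for some $H$. If $n=3$ or $d=q$, then $X\cap H$ cannot be Hermitian of rank at least $4$. By Theorem~\ref{thm:main} in $\PP^{n-1}$, it has a linear component.

(ii) Some line $l$ through $Q$ has $w(X\cap l)\le c$, since otherwise $w(X)\ge1+c\,\theta(n-1)$. Summing over the $\theta(n-2)$ hyperplanes through $l$, we get
\[
\sum_{H\supset l}w(X\cap H)=\theta(n-3)\,w(X)+q^{n-2}w(X\cap l)<\theta(n-2)\,cq^{n-2}.\qedhere
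\]
\end{proof}

\begin{notation}\label{not:pencil}
Let $\Lambda\subset X$ be a subspace of codimension $2$ of $\PP^n$. Choose coordinates with $\Lambda=\{X_0=X_1=0\}$, and write
\[
F\equiv X_0A+X_1B \pmod{(X_0,X_1)^2},
\]
where $A,B\in\F_q[X_2,\dots,X_n]$ are forms of degree $d-1$. Each of the $q+1$ hyperplanes $H\supset\Lambda$ is given by $X_0=\alpha T$, $X_1=\beta T$ for some $(\alpha:\beta)\in\PP^1(\F_q)$, and has coordinates $T,X_2,\dots,X_n$. We put
\[
E_H=\alpha A+\beta B,\qquad\lambda_H=\lambda(X\cap H).
\]
We say that $H$ is \emph{split}, or \emph{of pencil type}, if $X\cap H$ is split, or a pencil. Among the hyperplanes through $\Lambda$, let $s$ be the number of split ones and $a$ the number of those of pencil type.
\end{notation}

We have $F|_H\equiv TE_H \pmod{T^2}$. If $H$ is split, then
\begin{equation}\label{eq:split}
F|_H=T\prod_{i=1}^{d-1}(L_i+b_iT),\qquad E_H=\prod_{i=1}^{d-1}L_i,
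\end{equation}
where $b_i\in\F_q$ and the $L_i$ are nonzero linear forms in $X_2,\dots,X_n$. Such an $H$ is of pencil type exactly when all the $L_i$ are proportional. By Lemma~\ref{lem:defect},
\begin{equation}\label{eq:lower}
\lambda_H\ge
\begin{cases}
d-2&\text{if $H$ is not of pencil type},\\
q-1&\text{if $H$ is not split}.
\end{cases}
\end{equation}
On the other hand $w(X)=\sum_{H\supset\Lambda}w(X\cap H)$, so (\ref{eq:rich}) becomes
\begin{equation}\label{eq:budget}
\sum_{H\supset\Lambda}\lambda_H<\gamma q^2-(c-1)q(q+1)=
\begin{cases}
(d-1)q&\text{if }d\le q-1,\\
(q-2)q&\text{if }d=q.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:coprime}
If $s\ge1$, then the forms $E_H$ are nonzero and pairwise coprime. If $a\ge2$, then the coordinates can be chosen so that $A=X_2^{d-1}$ and $B=X_3^{d-1}$.
\end{lemma}
\begin{proof}
If $s\ge1$, a common irreducible factor of $A$ and $B$ would be one of the linear forms $L_i$ in (\ref{eq:split}). Then $F\in(X_0,X_1,L_i)^2$, contrary to Lemma~\ref{lem:sing}. So $A$ and $B$ are coprime, which gives the first assertion. For the second, take $\{X_0=0\}$ and $\{X_1=0\}$ of pencil type, and absorb the constants into $X_0$ and $X_1$.
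\end{proof}

\begin{proposition}\label{prop:dq}
The case $d=q$ does not occur.
\end{proposition}
\begin{proof}
Suppose $d=q$, and take $\Lambda\subset X$ by Lemma~\ref{lem:average}~(i). By (\ref{eq:lower}) and (\ref{eq:budget}) we have $a\ge2$, so we may assume $A=X_2^{q-1}$ and $B=X_3^{q-1}$. For each $\nu\in\F_q^*$ there is a hyperplane $H\supset\Lambda$ with $E_H=X_2^{q-1}-\nu X_3^{q-1}$. If $\nu=1$, then $H$ is not of pencil type, as $q\ge3$. If $\nu\ne1$, then $E_H$ has no linear factor, so $H$ is not split. Hence
\[
\sum_{H\supset\Lambda}\lambda_H\ge(q-2)+(q-2)(q-1)=(q-2)q,
\]
contrary to (\ref{eq:budget}).
\end{proof}

From here on, therefore, $3\le d\le q-1$ and $c\ge3$. Since $d<q$, inequality (\ref{eq:budget}) implies
\begin{equation}\label{eq:weak}
\sum_{H\supset\Lambda}\lambda_H<d(q-1).
\end{equation}

\begin{lemma}\label{lem:many}
For every $\Lambda$ as in Notation~\ref{not:pencil} we have $s\ge c$. If $s=c$, then $a\ge c-1$.
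\end{lemma}
\begin{proof}
By (\ref{eq:lower}) and (\ref{eq:weak}), at most $d-1$ hyperplanes through $\Lambda$ are not split. So $s\ge q+1-(d-1)=c$. If $s=c$, then by (\ref{eq:budget}) the defects of the split hyperplanes add up to less than
\[
(d-1)q-(d-1)(q-1)=d-1\le2(d-2).
\]
Hence at most one of them is not of pencil type.
\end{proof}

\section{A characterization of Hermitian surfaces}
In this section $n=3$. Notation~\ref{not:pencil} applies to each line $l\subset X$, and there is such a line by Lemma~\ref{lem:average}~(i). The $E_H$ are binary forms. Let $t_H$ be the number of $\F_q$-points of $l$ at which $E_H$ vanishes. As $A$ and $B$ are coprime, each point of $l(\F_q)$ is a zero of exactly one $E_H$, and so
\begin{equation}\label{eq:t}
\sum_{H\supset l}t_H=q+1.
\end{equation}
For a split plane $H$, the number $t_H$ counts the points in which $l$ meets the other lines of $X\cap H$. It is $1$ if $H$ is of pencil type, and at least $2$ otherwise.

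Write $d-1=ru$, where $r\ge1$ is a power of $p$ and $p\nmid u$. If $\alpha\beta\ne0$, then $\alpha X_2^{d-1}+\beta X_3^{d-1}$ has exactly $u$ distinct zeros over the algebraic closure. Hence Lemma~\ref{lem:coprime} shows that
\begin{equation}\label{eq:three}
\text{if $a\ge3$, then $u=1$ and $t_H=1$ for every $H\supset l$.}
\end{equation}

\begin{lemma}\label{lem:transversal}
There is no line $l\subset X$ with a split plane $H\supset l$ such that $t_H=d-1$.
\end{lemma}
\begin{proof}
Suppose there is. Since $d-1\ge2$, we have $a\le2$ by (\ref{eq:three}). The contribution of the split planes to (\ref{eq:t}) gives
\[
q+1\ge(d-1)+a+2(s-1-a),
\]
so $c\ge2s-4$. As $c\ge3$, this rules out $s\ge c+1$. By Lemma~\ref{lem:many}, $s=c$ and $a\ge c-1$, which forces $c=3$ and $a=2$. Then $d-1=q-2$, and we may assume $A=X_2^{q-2}$ and $B=X_3^{q-2}$. But $\xi\mapsto\xi^{q-2}$ permutes $\F_q$, so $t_H=1$ for every $H\supset l$, a contradiction.
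\end{proof}

\begin{proposition}\label{prop:insep}
We have $u=1$, that is, $d=r+1$. Moreover, for every line $l\subset X$:
\begin{enumerate}[{\rm (i)}]
\item the restrictions to $l$ of the first partial derivatives of $F$ span the space of $r$-th powers of linear forms on $l$;
\item at least $q-r+2$ planes through $l$ are of pencil type, and the vertices of these pencils are distinct points of $l$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H$ be a split plane which is not of pencil type, and let $\mu$ be the largest number of concurrent lines in $X\cap H$. If $\mu=2$ or $\mu=d-1$, then some line of $X\cap H$ meets the others in $d-1$ distinct points, which Lemma~\ref{lem:transversal} forbids. So $3\le\mu\le d-2$, and Lemma~\ref{lem:defect}~(i) gives
\begin{equation}\label{eq:third}
d\ge5,\qquad\lambda_H\ge2(d-3)\ge d-1.
\end{equation}

Fix a line $l\subset X$. By (\ref{eq:lower}) and (\ref{eq:third}), every plane through $l$ which is not of pencil type has $\lambda_H\ge d-1$. Hence $a\ge2$ by (\ref{eq:budget}), and we may assume $A=X_2^{d-1}$ and $B=X_3^{d-1}$.

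Suppose $u>1$. Then $a=2$ by (\ref{eq:three}). Since $s\ge3$, some split plane $H\supset l$ is not of pencil type, and it has $t_H=u$. So $r>1$ by Lemma~\ref{lem:transversal}. As $r$ and $u$ are coprime, $d-1\ge6$, and therefore $2(d-3)\ge d$. Also $q-1\ge d$. Thus each of the $q-1$ planes through $l$ which are not of pencil type has $\lambda_H\ge d$, contrary to (\ref{eq:weak}).

So $u=1$. The partial derivatives of $F$ restrict on $l$ to $A=X_2^r$, $B=X_3^r$, $0$ and $0$. This proves (i), which is independent of the coordinates. Each $E_H$ is now the $r$-th power of a linear form. Hence every split plane through $l$ is of pencil type, and every other plane through $l$ has $\lambda_H\ge q$ by Lemma~\ref{lem:defect}~(iii). By (\ref{eq:budget}) there are at most $d-2=r-1$ planes of the latter kind, so $a\ge q-r+2$. The vertex of a pencil $X\cap H$ is the zero of $E_H$, and the $E_H$ are pairwise coprime.
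\end{proof}

\begin{proposition}\label{prop:surface}
We have $q=r^2$, and $X$ is a nonsingular Hermitian surface.
\end{proposition}
\begin{proof}
(Step 1) Take two planes of pencil type through a line of $X$, and in each of them another line of $X$. These two lines $l$ and $l'$ are skew, because the two vertices are distinct. Choose coordinates $(x;y)=(x_0,x_1;y_0,y_1)$ with $l=\{x=0\}$ and $l'=\{y=0\}$. Then
\[
F=F_1+\dots+F_r,
\]
where $F_j$ has degree $j$ in $x$ and degree $r+1-j$ in $y$. Note that $r\ge2$. Apply Proposition~\ref{prop:insep}~(i) to $l$ and to $l'$. After a linear change of $x$, we obtain
\[
F_1=x_0y_0^r+x_1y_1^r,\qquad
F_r=(x_0^r,x_1^r)\,G\binom{y_0}{y_1}\quad\text{with }G\in GL_2(\F_q).
\]

Let $V\subset\PP^1(\F_q)$ be the set of those $y$ for which $(0;y)$ is the vertex of a pencil $X\cap H$ with $H\supset l$. It has at least $q-r+2$ elements. For $y\in V$, the plane $H$ meets $l'$ in a point $(x;0)$. This point lies on the pencil, so the line joining $(0;y)$ and $(x;0)$ lies on $X$. Hence
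\[
F(\alpha x;\beta y)=\sum_j\alpha^j\beta^{r+1-j}F_j(x;y)
\]
is the zero polynomial in $\alpha,\beta$, and $F_j(x;y)=0$ for every $j$. By the case $j=1$, we may take $x=(y_1^r,-y_0^r)$. The case $j=r$ then says that $y$ is fixed by the semilinear permutation
\[
\tau:\binom{y_0}{y_1}\longmapsto G^{-1}\binom{y_0^{r^2}}{y_1^{r^2}}
\]
of $\PP^1(\F_q)$.

(Step 2) Since $r$ is a power of $p$ smaller than $q$, the map $\tau$ has at least $q/2+2$ fixed points. In an affine coordinate in which three of them are $0$, $1$ and $\infty$, it is $\xi\mapsto\xi^{r^2}$. The fixed field of this automorphism of $\F_q$ has more than $q/2$ elements, so it is $\F_q$. Thus $r^2$ is a power of $q$, and $1<r<q$ gives $r^2=q$. Moreover $\tau$ is the identity, so $G=\kappa I$ for some $\kappa\in\F_q^*$.

(Step 3) Let $2\le j\le r-1$. We show that $F_j=0$. Consider the binary form
\[
\varphi_j(y_0,y_1)=F_j(y_1^r,-y_0^r;y_0,y_1),
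\]
whose degree is $j(r-1)+r+1\le q-r+2$. Let $y\in V$ and $x=(y_1^r,-y_0^r)$. By Step~1, $\varphi_j(y)=0$. By Proposition~\ref{prop:insep}~(i) for the line joining $(0;y)$ and $(x;0)$, the polynomial
\[
\frac{\partial F}{\partial y_i}(\alpha x;\beta y)=\sum_{k=1}^r\alpha^k\beta^{r-k}\,\frac{\partial F_k}{\partial y_i}(x;y)
\]
is a linear combination of $\alpha^r$ and $\beta^r$. Since $p\mid r$, it follows that
\[
\frac{\partial\varphi_j}{\partial y_i}(y)=\frac{\partial F_j}{\partial y_i}(x;y)=0\qquad(i=0,1).
\]
So $\varphi_j$ has at least $q-r+2$ multiple zeros, and hence $\varphi_j=0$. The degree of $F_j$ in $y$ is less than $r$, so distinct monomials of $F_j$ give distinct monomials of $\varphi_j$. Therefore $F_j=0$.

(Step 4) We now have
\[
F=(x_0y_0^r+x_1y_1^r)+\kappa(x_0^ry_0+x_1^ry_1),
\]
which equals $F_1+\kappa F_1^{\,r}$ as a function on $\F_q^4$. Since $\xi\mapsto\xi^r$ permutes $\F_q$, the surface $\{F_1=0\}$ has as many $\F_q$-points as the quadric $\{x_0y_0+x_1y_1=0\}$, namely $(q+1)^2$. But $N_q(X)>2q^2+q+1>(q+1)^2$. Hence $\xi+\kappa\xi^r=0$ for some $\xi\in\F_q^*$, and so $\kappa^{r+1}=1$. Write $\kappa=\sigma^{r-1}$ with $\sigma\in\F_q^*$. Then
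\[
\sigma F=\sigma(x_0y_0^r+x_1y_1^r)+\sigma^r(x_0^ry_0+x_1^ry_1)
\]
is a Hermitian polynomial of rank $4$.
\end{proof}

\section{A characterization of Hermitian varieties}
To pass to $n\ge4$, we distinguish whether or not $X$ contains a subspace of codimension $2$ of $\PP^n$.

\begin{proposition}\label{prop:cone}
If $n\ge4$ and $X$ contains a subspace $\Lambda$ of codimension $2$, then $X$ is a cone over a nonsingular Hermitian surface.
\end{proposition}
\begin{proof}
(Step 1) We use Notation~\ref{not:pencil}, and recall that $s\ge c\ge3$. For each split $H\supset\Lambda$, regard the linear factors of $E_H$ as points of the projective space dual to $\Lambda$, and call the set of these points a \emph{class}. The $s$ classes are disjoint by Lemma~\ref{lem:coprime}. A line joining two points $L$, $L'$ of different classes meets every class, because every $E_H$ lies in the prime ideal $(L,L')$. (This is the incidence property behind the multinets of Falk and Yuzvinsky \cite{FY}.)

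We claim that all the classes lie on one line. Suppose not. Fix a class $\mathcal E$, and a line $g$ meeting all the classes. Some class has a point off $g$. Join this point to a point of $g$ in another class. The joining line has points off $g$ in $s-1\ge2$ classes, so there is a point $P\notin g$ in a class other than $\mathcal E$. Now join $P$ to a point of $g$ in each of the $s-1$ classes not containing $P$. This gives $s-1$ distinct lines through $P$, each of which meets $\mathcal E$. Hence $\#\mathcal E\ge s-1\ge2$.

As $\mathcal E$ was arbitrary and $\#\mathcal E\le d-1$, we get $a=0$ and $s\le d$. By (\ref{eq:lower}) and $q-1\ge d$,
\[
\sum_{H\supset\Lambda}\lambda_H\ge s(d-2)+(q+1-s)d=(q+1)d-2s\ge d(q-1).
\]
This contradicts (\ref{eq:weak}) and proves the claim. We may therefore assume that $A$ and $B$ are coprime forms in $X_2$ and $X_3$ alone.

(Step 2) Consider the $3$-spaces
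\[
M=\{X_i=K_i(X_0,\dots,X_3)\ \text{ for }4\le i\le n\},
\]
where the $K_i$ run over all linear forms, zero included. An $\F_q$-point off $X$ has $(X_0,X_1)\ne(0,0)$, so it lies on a proportion $q^{3-n}$ of these spaces. By (\ref{eq:rich}), one of them has fewer than $cq^2$ points over $\F_q$ off $X$. Replacing $X_i$ by $X_i-K_i$ for $i\ge4$, which does not affect $A$ and $B$, we may assume that this space is $\{X_4=\dots=X_n=0\}$.

The form $f=F(X_0,\dots,X_3,0,\dots,0)$ is congruent to $X_0A+X_1B$ modulo $(X_0,X_1)^2$. It is irreducible: if $f=f_1f_2$, then one factor, say $f_1$, lies in $(X_0,X_1)$, so $f_2(0,0,X_2,X_3)$ divides both $A$ and $B$, and $f_2$ is a constant. Thus the surface $\{f=0\}$ satisfies Setup~\ref{setup}. By Proposition~\ref{prop:surface} it is a nonsingular Hermitian surface, and $d=\sqrt q+1$.

(Step 3) Let $h(X_0,\dots,X_3)$ be the coefficient in $F$ of a nonconstant monomial in $X_4,\dots,X_n$. By (\ref{eq:split}) and Step~1, the restriction of $F$ to a split hyperplane $H\supset\Lambda$ does not involve $X_4,\dots,X_n$. So the equation of $H$ divides $h$. Since
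\[
s\ge c=q-\sqrt q+1>\sqrt q=d-1
\]
and $h$ has degree at most $d-1$, we get $h=0$. Hence $F=f$.
\end{proof}

In the other case we recognize a Hermitian polynomial by its values.

\begin{lemma}\label{lem:values}
Let $q=r^2$. A form $\Phi$ of degree $r+1$ over $\F_q$ whose values on $\F_q^{n+1}$ all lie in $\F_r$ is a Hermitian polynomial.
\end{lemma}
\begin{proof}
As $r+1\le q-1$, each monomial of $\Phi$ can be written as $\prod X_i^{e_i+rf_i}$ with $0\le e_i,f_i\le r-1$. Its $r$-th power defines the same function on $\F_q^{n+1}$ as $\prod X_i^{f_i+re_i}$. The monomials with all exponents at most $q-1$ are linearly independent as functions, and $\Phi^r=\Phi$ as functions. So the second monomial also occurs in $\Phi$, and its coefficient is the $r$-th power of the coefficient of the first. Comparing degrees, we find
\[
\sum e_i+r\sum f_i=r+1=\sum f_i+r\sum e_i,
\]
whence $\sum e_i=\sum f_i=1$. Thus $\Phi=\sum a_{ij}X_i^rX_j$ with $a_{ji}=a_{ij}^r$.
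\end{proof}

\begin{proposition}\label{prop:nocone}
If $n\ge4$ and $X$ contains no subspace of codimension $2$, then $X$ is Hermitian of rank at least $4$.
\end{proposition}
\begin{proof}
Let $\mathcal H$ be the set of hyperplanes $H$ with $w(X\cap H)<cq^{n-2}$. By Lemma~\ref{lem:average}~(ii), its members cover the $\F_q$-points off $X$; in particular $\mathcal H\neq\emptyset$. No hyperplane section of $X$ has a linear component. By Theorem~\ref{thm:main} in $\PP^{n-1}$, the section $X\cap H$ is therefore Hermitian of rank at least $4$ for each $H\in\mathcal H$. Hence $q=r^2$ with $d=r+1$, and the nonzero values of $F$ at the $\F_q$-vectors lying over $H$ belong to a single coset $\sigma_H\F_r^*$ of $\F_q^*$.

If $H,H'\in\mathcal H$, then $H\cap H'\not\subset X$, so $H\cap H'$ has an $\F_q$-point off $X$ by Lemma~\ref{lem:known}~(ii). Thus the coset does not depend on $H$; call it $\sigma\F_r^*$. All values of $\sigma^{-1}F$ on $\F_q^{n+1}$ lie in $\F_r$, and $X$ is Hermitian by Lemma~\ref{lem:values}. Its rank is at least that of any of its sections.
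\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=2$ follows from Theorem~\ref{thm:Sz}, and the case $d=q+1$ from Lemma~\ref{lem:known}~(iii). In the other cases, by induction on $n$, a hypersurface without linear components which violates (\ref{eq:main}) is as in Setup~\ref{setup}. By Propositions~\ref{prop:dq}, \ref{prop:surface}, \ref{prop:cone} and \ref{prop:nocone}, it is Hermitian of rank at least $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $X$ now be as in Theorem~\ref{thm:char}, and put $r=\sqrt q$. Note that $3\le r+1\le q-1$. By (\ref{eq:hw}),
\[
w(X)=(q-r+1)q^{n-1}-\varepsilon q^{n-2},\qquad\text{where }\ \varepsilon=\frac{r^2\bigl(1-(-r)^{2-n}\bigr)}{r+1}.
\]
For $n\ge3$ we have $r-1\le\varepsilon\le r$, and $\varepsilon=r-1$ only for $n=4$.

Suppose that $X$ has no linear components. Since $\varepsilon>0$, Theorem~\ref{thm:main} shows that $X$ is Hermitian. By (\ref{eq:hw}) the weight determines the rank, so $X$ is nonsingular.

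Suppose that $X$ has a linear component. Its defect is $\lambda(X)=q-\varepsilon\ge r(r-1)>\binom r2$, so $X$ is not split, by Lemma~\ref{lem:defect}~(i). Then Lemma~\ref{lem:defect}~(ii) gives $\varepsilon\le1$. This forces $r=2$ and $n=4$, and the cubic $X$ is the union of a hyperplane and a quadric.
\end{proof}

\section*{Appendix}
We first examine the sharpness of the two theorems.

\begin{aexample}
The exception in Theorem~\ref{thm:char} occurs. In $\PP^2$ over $\F_4$, take a nonsingular conic and a line having no $\F_4$-point on it. Their union has weight $11$. The cone over it in $\PP^4$ has weight $176$, and hence $165=N_4(H_3)$ points over $\F_4$.
\end{aexample}

\begin{aexample}
Equality in (\ref{eq:main}) is preserved by taking cones. So the first bound is attained for all $n$ whenever the Sziklai bound is attained in degree $d$. This happens for $d=\sqrt q+1$ with the Hermitian curve, and for $d=q-1$ with Sziklai's curves \cite{Sz}
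\[
\alpha X_0^{q-1}+\beta X_1^{q-1}-(\alpha+\beta)X_2^{q-1}=0,\qquad\alpha\beta(\alpha+\beta)\ne0.
\]
We make no claim of sharpness for the other degrees $d\le q-1$.

For $d=q$, consider the surface defined by
\[
X_0(X_0^{q-1}-X_1^{q-1})+X_2(X_2^{q-1}-X_3^{q-1}).
\]
It has no singular point other than $(1,0,-1,0)$, so it is irreducible. The $\F_q$-points off it lie on the planes $\{X_1=0\}$ and $\{X_3=0\}$. There are $q$ of them on the common line, and $q(q-1)$ more on each plane. So the weight is $2q^2-q$, which means equality in (\ref{eq:main}).

For $d=q+1$, consider the surface defined by
\[
X_0X_2(X_0^{q-1}-X_1^{q-1})+X_1X_3^q-X_1^qX_3.
\]
Reduction modulo $X_1$ shows that a plane component would be $\{X_0=\alpha X_1\}$ or $\{X_2=\alpha X_1\}$, and the term $X_1X_3^q$ excludes these. An $\F_q$-point is off the surface exactly when $X_1=0$ and $X_0X_2\ne0$. So the weight is $q^2-q$, which again means equality in (\ref{eq:main}).
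\end{aexample}

We finish with nonsingular hypersurfaces in a projective space of even dimension. The inequality below was conjectured in \cite{HK17}. By the work of Datta \cite{Da} and Tironi \cite{T20} it is known for $n=4$, and for all even $n$ when $d\le q$. Theorem~\ref{thm:main} gives it in every degree, together with the cases of equality.

\begin{atheorem}
Let $n=2k\ge4$, and let $X\subset\PP^n$ be a nonsingular hypersurface of degree $d\ge2$ over $\F_q$. Then
\[
N_q(X)\le\theta(k-1)\bigl((d-1)q^k+1\bigr).
\]
If $(n,d,q)\ne(4,3,2)$, equality holds if and only if $X$ is a quadric or a Hermitian variety.
\end{atheorem}
\begin{proof}
The right-hand side equals
\[
(d-1)q^{n-1}+\theta(n-2)+(d-2)(q^{n-2}+\dots+q^k).
\]
A nonsingular quadric in $\PP^{2k}$ has $\theta(n-1)$ points over $\F_q$, so it attains the bound, and so does $H_{n-1}$ by (\ref{eq:BC}). For $d\ge q+2$ the bound exceeds $\theta(n)$. A hypersurface of degree $q+1$ containing $\PP^n(\F_q)$ is defined by $\sum a_{ij}X_i^qX_j$ with an alternating matrix $(a_{ij})$. This matrix has odd order, so the hypersurface is singular.

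In all other cases (\ref{eq:main}) applies. It gives the inequality, which is strict unless $n=4$, $d=3$ and $q\in\{2,3\}$. For $q=3$, equality would mean $w(X)=45$. But a nonsingular cubic threefold contains no plane, so all its hyperplane sections have weight at least $15$ by Theorem~\ref{thm:main}. Then (\ref{eq:average}) gives $w(X)\ge15\cdot121/40>45$.
\end{proof}

\begin{aexample}
The triple $(4,3,2)$ has to be excluded. Over $\F_2$, put $U=X_0+X_2$ and $W=X_1+X_2$, and consider the cubic form
\[
X_0X_1X_2+UX_3(U+X_3)+WX_4(W+X_4).
\]
Its partial derivatives $X_1X_2+X_3^2$, $X_0X_2+X_4^2$, $X_0X_1+X_3^2+X_4^2$, $U^2$ and $W^2$ have no common zero in $\PP^4$. As a function on $\F_2^5$ it equals $X_0X_1X_2$. So it defines a nonsingular cubic threefold with $27$ points over $\F_2$, which attains the bound.
\end{aexample}

\end{document}
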